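\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\What}{\widehat{W}}
\newcommand{\Wu}{W^u_{\mathrm{loc}}}
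\newcommand{\Ws}{W^s_{\mathrm{loc}}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title{Generic potentials and the cell structure\\ of the heat flow on loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the heat flow on the free loop space of a closed Riemannian manifold is Morse-Smale for a generic potential. This answers a question of Weber and removes the non-local perturbations from heat flow Morse homology. We also lift Weber's isomorphism with singular homology to the level of spaces. The unstable manifolds are the open cells of a CW complex whose cellular chain complex is the Morse complex. Every regular sublevel set strongly deformation retracts onto a finite subcomplex. The complex is homeomorphic to the classifying space of the flow category. The topological results are proved for a general class of Morse-Smale semi-flows on Banach manifolds.
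\end{abstract}

\tableofcontents

\section{Main results}\label{sec:main}

Let $M$ be a closed Riemannian manifold, let $S^1=\R/\Z$, and let $\Lambda M=W^{1,2}(S^1,M)$. A {\bf potential} $V\in C^\infty(S^1\times M)$ determines the {\bf action}
$$
 \Ss_V(\gamma)=\int_0^1\Bigl(\tfrac12|\dot\gamma(t)|^2-V_t(\gamma(t))\Bigr)dt ,\qquad \gamma\in\Lambda M .
$$
Its downward $L^2$ gradient equation is the {\bf heat equation}
\begin{equation}\label{eq:heat}
 \p_su-\nabla_t\p_tu-\nabla V_t(u)=0 ,
\end{equation}
which defines a semi-flow $\varphi$ on $\Lambda M$, the {\bf heat flow}. We write $u(s)$ for the loop $u(s,\cdot)$. We set $\Lambda^aM=\{\Ss_V\le a\}$ and denote the set of critical points in $\Lambda^aM$ by $\Crit^a$. The {\bf Jacobi operator} along a smooth loop is
$$
 A_\gamma\xi=-\nabla_t\nabla_t\xi-R(\xi,\dot\gamma)\dot\gamma-\nabla_\xi\nabla V_t .
$$
A critical point $x$ is nondegenerate if $\ker A_x=0$, and its index $\ind(x)$ is the number of negative eigenvalues of $A_x$. The action is {\bf Morse} if all critical points are nondegenerate. It is {\bf\boldmath Morse-Smale below level $a$} if the elements of $\Crit^a$ are nondegenerate and the linearized operator $\Dd_u=\nabla_s+A_{u(s)}$ is onto for every trajectory $u$ connecting two of them. A signed count of these trajectories then defines the {\bf Morse complex} \cite{W13b}.

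Weber \cite[Thm.~A]{W14} proved that for a Morse action and a regular value $a$, or $a=\infty$, Morse homology is naturally isomorphic to $\mathrm H_*(\Lambda^aM;R)$ for every principal ideal domain $R$. This theorem has two limitations. First, its complex does not count solutions of \eqref{eq:heat}. To obtain transversality one adds a non-local {\bf abstract perturbation}, which depends on $a$. Second, it recovers only the homology of $\Lambda^aM$. We remove both limitations.

\subsection{Transversality by potentials}

The introduction of \cite{W13b} poses as an open question whether $\Ss_V$ is Morse-Smale for generic $V$. The answer is yes. Spaces of potentials carry the $C^\infty$ topology.

\begin{theoremABC}[Generic potentials]\label{thm:A}
\mbox{}
\begin{enumerate}
\item[a)] For $V$ in a residual subset of $C^\infty(S^1\times M)$ the action $\Ss_V$ is Morse-Smale below every level.
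\item[b)] Suppose $\Ss_V$ is Morse, $a$ is a regular value, and $I\subset S^1$ is a nonempty open arc. Let $\Pp^a$ be the Fr\'echet space of potentials $\hat V$ supported in $\bar I\times M$ such that $\nabla\hat V$ vanishes to infinite order along the graph of each $x\in\Crit^a$. For $\hat V$ in an open neighborhood $\Oo^a$ of $0$ in $\Pp^a$, the value $a$ stays regular for $\Ss_{V+\hat V}$, and the critical points below it and their Jacobi operators are unchanged. For $\hat V$ in a residual subset of $\Oo^a$ the action $\Ss_{V+\hat V}$ is Morse-Smale below level $a$.
\end{enumerate}
\end{theoremABC}

\subsection{Cell decomposition and flow category}

The unstable manifold $W^u(x)$ consists of the points on trajectories that emanate from $x$. Let $\What(x)$ be the space of broken trajectories that start at $x$ and stop at an arbitrary point, and let $\ev$ be the end point map; see Definition~\ref{def:broken}. Set
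$$
 \Aa^a=\bigcup_{x\in\Crit^a}W^u(x)\ \subset\ \Lambda^aM .
$$

\begin{theoremABC}[Cell decomposition]\label{thm:B}
Suppose $\Ss_V$ is Morse-Smale below the regular level $a$.
\begin{enumerate}
\item[a)] For $x\in\Crit^a$ the space $\What(x)$ is homeomorphic to a closed disk of dimension $\ind(x)$. The maps $\ev:\What(x)\to\Aa^a$ are the characteristic maps of a finite CW structure on $\Aa^a$ whose open cells are the unstable manifolds.
\item[b)] The set $\Aa^a$ is a strong deformation retract of $\Lambda^aM$.
\item[c)] The cellular chain complex of $\Aa^a$ is the Morse complex, with coefficients in any local system.
\end{enumerate}
The same holds for an action with an abstract perturbation in the sense of \cite{W13b}. If $\Ss_V$ is Morse-Smale below every level, then the CW complex $\Aa^\infty=\varinjlim\Aa^a$ satisfies c), and the inclusion $\Aa^\infty\to\Lambda M$ is a homotopy equivalence.
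\end{theoremABC}

For regular $b<a$ the set $\Aa^b$ is a subcomplex of $\Aa^a$. All maps involved are inclusions, so the resulting isomorphisms on homology are natural in $a$.

The {\bf flow category} $\Cc^a$ has object set $\Crit^a$. Its space of morphisms from $x$ to $y$ is the space $\Mbar(x,y)=\ev^{-1}(y)\subset\What(x)$ of broken trajectories from $x$ to $y$. Composition is concatenation.

\begin{theoremABC}[Flow category]\label{thm:C}
In the situation of Theorem~\ref{thm:B} the classifying space $B\Cc^a$ is homeomorphic to $\Aa^a$. In particular, for generic $V$ there is a homotopy equivalence $B\Cc^\infty\simeq\Lambda M$.
\end{theoremABC}

Thus for generic $V$ the connecting trajectories of \eqref{eq:heat} determine the homotopy type of the loop space. For an arbitrary Morse potential we obtain the following form of Weber's theorem.

\begin{corollary}\label{cor:Morse}
Suppose $\Ss_V$ is Morse and $a$ is a regular value. Let $\hat V$ be a sufficiently small element of the residual set in Theorem~\ref{thm:A}~b). Then the CW complex $\Aa^a$ of $V+\hat V$ lies in $\{\Ss_V\le a\}$, and the inclusion is a homotopy equivalence. Hence the Morse complex of $V+\hat V$ computes $\mathrm H_*(\{\Ss_V\le a\};\Ll)$ for every local system $\Ll$.
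\end{corollary}

Transversality cannot be dropped from Theorem~\ref{thm:B}. Take $V=-\eps f$, where $f$ is the height function of an upright torus. The constant loops are invariant and follow the downward gradient flow of $\eps f$. For small $\eps>0$ the two saddles are nondegenerate critical points of $\Ss_V$ of index one. A trajectory joins them, so the unstable manifolds are not the cells of a CW complex.

\subsection{Past and future}

Heat flow homology and its abstract perturbations were introduced by Salamon and Weber \cite{SW} and constructed in \cite{W13a,W13b}. Generic transversality is known for \emph{scalar} parabolic equations. Brunovsk\'y and Pol\'a\v{c}ik \cite{BP} treat nonlinearities $f(x,u)$, and the idea of testing the adjoint solution near an equilibrium, where it has an exponential leading term, comes from their work. Joly and Raugel \cite{JR} and Brunovsk\'y, Joly and Raugel \cite{BJR} treat nonlinearities $f(x,u,\nabla u)$, and \cite{BJR} also discusses systems. Those perturbations may depend on $\nabla u$ and need not be gradients. Equation \eqref{eq:heat} is a system, and our perturbations must be gradients of functions on $M$. We reduce the problem to a measure on the real line by projecting the trajectory in a generic direction. No analyticity and no condition on eigenvalues is needed.

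For flows on closed manifolds the CW property of unstable manifolds has a long history. Abbondandolo and Majer \cite{AM} review it and prove the general case. The compactification by broken trajectories is due to Latour \cite{La}. Qin \cite{Q10} proved the disk property for gradient flows on Hilbert manifolds when the flow has a standard form near the critical points. For scalar parabolic equations on an interval, Fiedler and Rocha obtain a regular cell complex from nodal properties; see \cite{FR}. None of these results covers the heat flow, which has no backward flow and no nodal theory. We use Shilnikov's mixed boundary value problem \cite{Sh}, which also underlies Weber's backward $\lambda$-Lemma \cite{W14a}. Transit times serve as corner coordinates, as in \cite{Weh}.

The statement of Theorem~\ref{thm:C} for closed manifolds is due to Cohen, Jones and Segal \cite{CJS}, and their approach relies on associative gluing \cite{Q11,Weh}. See \cite{CL,Fo} for recent finite dimensional results. Here the theorem follows from the disk property alone.

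Our corner charts are only topological. We do not construct the smooth structures and framings that a comparison with Floer homotopy types would require.

\section{Cell decompositions for semi-flows}\label{sec:cells}

\subsubsection*{Outline}
We work with an abstract semi-flow. Section~\ref{sec:local} describes orbits that spend a long time near a stationary point. Section~\ref{sec:charts} uses this description to show that $\What(x)$ is a topological manifold with boundary. Section~\ref{sec:disks} draws the topological conclusions, and section~\ref{sec:heat} applies them to the heat flow.

\begin{hypothesis}\label{hyp}
Let $X$ be a metrizable Banach manifold. Let $\varphi:[0,\infty)\times X\to X$ be a continuous semi-flow of class $C^1$ on $(0,\infty)\times X$.
\begin{enumerate}
\item[(H1)] The set $\varphi_1(X)$ has compact closure. Then the {\bf attractor} $\Aa=\bigcap_s\overline{\varphi_s(X)}$ is compact and is the union of all entire orbits. Each of its neighborhoods contains $\varphi_s(X)$ for large $s$.
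\item[(H2)] Each $\varphi_s$ is injective on $\Aa$. Thus $\varphi$ restricts to a flow on $\Aa$.
\item[(H3)] There is $S\in C^1(X)$ with $\frac{d}{ds}S(\varphi_sp)<0$ for all non-stationary $p\in\Aa$.
\item[(H4)] There are finitely many stationary points $x$, and they are hyperbolic. That is, $L=d\varphi_1(x)$ splits as $L_-\oplus L_+$ on $T_xX=E^-\oplus E^+$, the spectra of $L_-$ and $L_+$ lie outside and inside the unit circle, respectively, and $\ind(x):=\dim E^-$ is finite.
\item[(H5)] For $x\ne y$ and $s>0$ the map $\varphi_s:\Wu(x)\to X$ is transverse to $\Ws(y)$.
\end{enumerate}
\end{hypothesis}

The local manifolds in (H5) are recalled below. By (H3) and (H4) each orbit in $\Aa$ converges to stationary points at both ends. So $\Aa$ is the disjoint union of the sets $W^u(x)$.

\subsection{Passing a stationary point}\label{sec:local}

Take a chart centered at a stationary point $x$ and write $z=z^-+z^+$, where $z^\pm=\pi_\pm z\in E^\pm$. Choose norms with $\|L_+\|,\|L_-^{-1}\|\le\kappa_0<1$ and set $\|z\|=\max\|z^\pm\|$. Fix $\eps>0$ with $\kappa:=\kappa_0+\eps<1$. There are a closed ball $Q$ about $0$, called a {\bf box}, and an integer $T_0$ such that $h_\vartheta:=\varphi_\vartheta-L$ satisfies $\|dh_\vartheta\|\le\eps$ on $Q$ for $1\le\vartheta\le1+1/T_0$. We take $Q$ so small that it contains no other stationary point, and we denote its interior by $\mathring Q$. For real $T\ge T_0$ put $n=\lfloor T\rfloor$ and $\vartheta=T/n$.

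\begin{lemma}\label{le:local}
Let $\xi\in\mathring Q$.
\begin{enumerate}
\item[a)] The map $\varphi_1$ has a unique forward orbit $(z_j)_{j\ge0}$ in $Q$ with $z_0^+=\xi^+$, and a unique backward orbit $(z_j)_{j\le0}$ in $Q$ with $z_0^-=\xi^-$. Both converge to $x$. Denote their points $z_0$ by $\alpha_\infty(\xi)$ and $\omega_\infty(\xi)$, respectively.
\item[b)] For $T_0\le T<\infty$ there is a unique orbit segment $z_0,\dots,z_n$ of $\varphi_\vartheta$ in $Q$ with $z_0^+=\xi^+$ and $z_n^-=\xi^-$. Set $\alpha_T(\xi)=z_0$ and $\omega_T(\xi)=z_n=\varphi_Tz_0$.
\item[c)] All these orbits satisfy $\|z_j\|\le\|\xi\|$, and the maps $\alpha_T,\omega_T$ are $C^1$. As $T\to\infty$ and $\xi\to\xi^*\in\mathring Q$, their values and derivatives at $\xi$ converge in norm to those of $\alpha_\infty,\omega_\infty$ at $\xi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments in b) are the fixed points of the map $\Psi$ of $Q^{n+1}$ given by
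\begin{align*}
 \Psi(z)_0^+&=\xi^+, & \Psi(z)_j^+&=L_+z_{j-1}^++\pi_+h_\vartheta(z_{j-1}) &&(j>0),\\
 \Psi(z)_n^-&=\xi^-, & \Psi(z)_j^-&=L_-^{-1}\bigl(z_{j+1}^--\pi_-h_\vartheta(z_j)\bigr) &&(j<n).
\end{align*}
For a) use the same formulas with $\vartheta=1$ on half-infinite sequences, omitting the condition at the missing end. In the supremum norm $\Psi$ is $\kappa$-Lipschitz, and $\|\Psi(z)\|\le\max\{\kappa\|z\|,\|\xi\|\}$. It preserves null sequences, and it is $C^1$ on the space of convergent sequences. The contraction principle proves everything except the convergence in c).

The entry $\Psi(z)_j$ depends only on $z_{j-1},z_j,z_{j+1}$. The fixed point differs from $\Psi^m(0)$ by $O(\kappa^m)$. For $n>j+m$ the entry $\Psi^m(0)_j$ is a continuous function of $(\vartheta,\xi^+)$ that does not depend on $n$, and for $\vartheta=1$ it is the corresponding entry for the forward problem in a). Since $\vartheta\to1$, each $z_j$ converges to the $j$-th point of the forward orbit associated to $\xi^*$.

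The derivative of the fixed point is $\sum_{m\ge0}(d_z\Psi)^md_\xi\Psi$, and the $m$-th term has norm at most $\kappa^m$. For $n>m$ the $0$-th entry of this term is a polynomial expression in $dh_\vartheta(z_0),\dots,dh_\vartheta(z_m)$ that does not depend on $n$. So the series for $d\alpha_T(\xi)$ converges term by term, hence in norm, to the series for $d\alpha_\infty(\xi^*)$. For $\omega_T$ count the indices from the other end.
\end{proof}

The {\bf local stable} and {\bf unstable manifolds} are the graphs $\Ws(x)=\alpha_\infty(\mathring Q)$ and $\Wu(x)=\omega_\infty(\mathring Q)$. At $x$ they are tangent to $E^+$ and $E^-$. Linearizing $\Psi$ shows that a vector is tangent to $\Ws(x)$ exactly if its linearized forward orbit is bounded. It is tangent to $\Wu(x)$ exactly if it has a bounded linearized backward orbit. Hence $d\varphi$ induces isomorphisms between the normal spaces of $\Ws(x)$ along an orbit, and between the tangent spaces of $\Wu(x)$. It follows that (H5) does not depend on the boxes and need only be tested at one pair of points of each connecting orbit.

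\subsection{Broken trajectories and corner charts}\label{sec:charts}

\begin{definition}\label{def:broken}
A {\bf\boldmath broken trajectory from $x$} is a subset of $\Aa$ of the form
$$
 K=\bar u_1\cup\dots\cup\bar u_m\cup\overline{\varphi_{(-\infty,0]}p},\qquad m\ge0 .
$$
Here $x_0=x$, the set $\bar u_i$ is the closure of a nonconstant orbit from $x_{i-1}$ to $x_i$, and $p\in W^u(x_m)$. The case $p=x_m$ is allowed. We call $m$ the number of {\bf breaks} and set $\ev(K)=p$. The set $\What(x)$ of all such $K$ carries the Hausdorff metric.
\end{definition}

The function $S$ maps $K$ homeomorphically onto $[S(p),S(x)]$. We write $K(c)$ for the point of $K$ on level $c$.

\begin{lemma}\label{le:compact}
The space $\What(x)$ is compact, and the maps $\ev$ and $(K,c)\mapsto K(c)$ are continuous. The trajectories without breaks form an open subset, which $\ev$ maps homeomorphically onto $W^u(x)$. Moreover, $W^u(x)$ is homeomorphic to $\R^{\ind(x)}$.
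\end{lemma}

\begin{proof}
Given a sequence $K_\nu$, pass to a subsequence such that $K_\nu$ converges to a compact set $K\subset\Aa$ and $\ev(K_\nu)\to p$. Then $S(K)=[S(p),S(x)]$.

Let $q\in K$ be non-stationary and choose $q_\nu\in K_\nu$ converging to $q$. The set $K_\nu$ agrees with the orbit of $q_\nu$ on all levels met by both. Compact segments of these orbits converge to segments of the orbit of $q$. So $K$ agrees with the orbit of $q$ on all levels met by both.

Each set $K\cap S^{-1}(c)$ is connected, since any two of its points lie in a limit of subarcs of the $K_\nu$ that is contained in it. If it contains a non-stationary point, it is a single point by the previous paragraph. Otherwise it is finite, and again a single point. Thus $S|_K$ is injective and $K$ is an arc from $x$ to $p$. After removal of the stationary points, each component of this arc lies on one orbit. Hence $K\in\What(x)$. Injectivity of $S|_K$ also gives both continuity assertions.

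The trajectories with breaks are those containing a stationary point other than $x$, so they form a closed set. Its complement is $\ev^{-1}(W^u(x))$. There $\ev$ is a closed continuous bijection onto $W^u(x)$. In particular, convergence in $W^u(x)$ implies convergence of the whole backward orbits, so $\Wu(x)$ is open in $W^u(x)$. Therefore $W^u(x)$ is the increasing union of the open cells $\varphi_j\Wu(x)$. Such a union is an open cell \cite{Br61}.
\end{proof}

\begin{proposition}[Corner charts]\label{prop:chart}
Let $k=\ind(x)$ and suppose $K\in\What(x)$ has $m\ge1$ breaks. Then the index strictly decreases along $x_0,\dots,x_m$. A neighborhood of $K$ is homeomorphic to a neighborhood of $(\infty,\dots,\infty,0)$ in $(0,\infty]^m\times\R^{k-m}$. A nearby trajectory has breaks exactly if one of its first $m$ coordinates is infinite.
\end{proposition}

\begin{proof}
Let $Q_i$ be a box at $x_i$, and let $\alpha^i_T,\omega^i_T$ be the maps of Lemma~\ref{le:local}. Write $E_i=T_{x_i}X$, $k_i=\ind(x_i)$, and $p=\ev(K)$. For large $\tau$ there are points $q_{i-1}\in u_i$ with the following property. If
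$$
 e_i:=\varphi_\tau q_{i-1}\quad(1\le i\le m),\qquad q_m:=\varphi_{-\tau}p,
$$
then the subarc of $K$ from $x$ to $q_0$ lies in $\mathring Q_0$, and the subarc from $e_i$ to $q_i$ lies in $\mathring Q_i$.

\medskip\noindent{\sc Step 1. (Coordinates)}
For $K'$ near $K$ put
$$
 q_i'=K'(S(q_i))\ \ (i<m),\qquad q_m'=\varphi_{-\tau}\ev(K'),\qquad e_i'=\varphi_\tau q_{i-1}' .
$$
By Lemma~\ref{le:compact} these points lie on $K'$ and depend continuously on it, and the corresponding subarcs of $K'$ lie in the open boxes. Let $T_i\in(0,\infty]$ be the time at which the orbit of $e_i'$ reaches the level $S(q_i')$, with $T_i=\infty$ if it never does. By (H3) the time $T_i$ depends continuously on $K'$. It is infinite exactly if $K'$ breaks at $x_i$, and $K'$ can break nowhere else. Put
$$
 \xi_0=\pi_-q_0'\in E_0^-,\qquad \xi_i=\pi_+e_i'+\pi_-q_i'\in E_i\quad(1\le i\le m).
$$
Write $T=(T_1,\dots,T_m)$ and $\xi=(\xi_0,\dots,\xi_m)$. For $K$ itself these take the values $\infty=(\infty,\dots,\infty)$ and some $\xi^*$.

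Uniqueness in Lemma~\ref{le:local} gives $e_i'=\alpha^i_{T_i}(\xi_i)$ and $q_i'=\omega^i_{T_i}(\xi_i)$, where for $i=0$ we read $\omega^0_\infty(\xi_0)$. So $(T,\xi)$ determines $K'$. It solves $F_T(\xi)=0$, where $F_T$ has the components
$$
 \Bigl(\alpha^i_{T_i}(\xi_i)-\varphi_\tau\,\omega^{i-1}_{T_{i-1}}(\xi_{i-1}),\ \
 S\bigl(\omega^{i-1}_{T_{i-1}}(\xi_{i-1})\bigr)-S(q_{i-1})\Bigr)\in E_i\times\R
$$
for $1\le i\le m$.

Conversely, let $(T,\xi)$ be a solution near $(\infty,\xi^*)$. The orbit pieces given by Lemma~\ref{le:local} fit together to some $K'\in\What(x)$ with end point $\varphi_\tau\omega^m_{T_m}(\xi_m)$. If $(T,\xi)\to(\infty,\xi^*)$, then every limit of these $K'$ contains $q_0,\dots,q_{m-1}$ and ends at $p$, so it equals $K$. By compactness $K'\to K$. Thus for $(T,\xi)$ close to $(\infty,\xi^*)$ the coordinates of $K'$ are defined, and they equal $(T,\xi)$.

\medskip\noindent{\sc Step 2. (Linearization)}
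The $i$-th component of $F_\infty$ depends only on $(\xi_{i-1}^-,\xi_i^+)$, and $\xi_m^-$ does not occur at all. So $dF_\infty(\xi^*)$ consists of $m$ independent blocks
$$
 E_{i-1}^-\times E_i^+\to E_i\times\R
$$
and the free variable $\xi_m^-$. By (H5) the $E_i$ part of the $i$-th block is onto. Its kernel is isomorphic to
$$
 \{v\in T_{q_{i-1}}\Wu(x_{i-1})\mid d\varphi_\tau v\in T_{e_i}\Ws(x_i)\},
$$
which has dimension $k_{i-1}-k_i$. This space contains the flow direction, on which $dS\ne0$. Hence $k_{i-1}>k_i$, and the block is onto with a kernel of dimension $k_{i-1}-k_i-1$. So $dF_\infty(\xi^*)$ is onto, and its kernel $\Kk$ has dimension $k-m$.

\medskip\noindent{\sc Step 3. (The chart)}
Let $P$ be a bounded projection onto $\Kk$ and set $G_T(\xi)=(F_T(\xi),P(\xi-\xi^*))$. The operator $D=dG_\infty(\xi^*)$ is invertible. By Lemma~\ref{le:local}~c) we have $G_T(\xi^*)\to0$ as $T\to\infty$. By the same lemma there is a ball $B$ about $\xi^*$ on which $\|1-D^{-1}dG_T\|\le\frac12$ for all $T$ near $\infty$. For such $T$ the map $G_T$ is injective on $B$. By the contraction principle, for $(T,v)$ near $(\infty,0)$ the equation $G_T(\xi)=(0,v)$ has a solution in $B$, and this solution tends to $\xi^*$ as $(T,v)\to(\infty,0)$.

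By Step~1 the map
$$
 \Pi(K')=\bigl(T,P(\xi-\xi^*)\bigr)\in(0,\infty]^m\times\Kk
$$
is therefore continuous and injective on a compact neighborhood of $K$, and the image is a neighborhood of $(\infty,0)$. So $\Pi$ is the required homeomorphism.
\end{proof}

\subsection{Disks, cells and the flow category}\label{sec:disks}

We need the following well-known consequence of the Poincar\'e conjecture.

\begin{lemma}\label{le:disk}
A compact topological manifold $D$ whose interior is homeomorphic to $\R^k$ is a closed disk.
\end{lemma}

\begin{proof}
This is clear for $k\le1$, so let $k\ge2$. The boundary has a collar \cite{Br62}. In the interior of $D$ choose sets $C_1\supset R_1\supset C_2\supset R_2$, where the $C_i$ are open subcollars and the $R_i$ are complements of round balls in $\R^k$. The inclusions $C_2\to C_1$ and $R_2\to R_1$ are homotopy equivalences. So $C_2\to R_1$ has a left and a right homotopy inverse, and $\p D\simeq S^{k-1}$.

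A closed topological manifold that is homotopy equivalent to a sphere is homeomorphic to it. This is classical in dimensions at most two, and it is due to Perelman \cite{MT}, Freedman \cite{Fr} and Newman \cite{Ne} in dimensions three, four and at least five. Removing half of the collar from $D$ now gives a copy of $D$ in $\R^k$ that is bounded by a bicollared sphere. By the generalized Schoenflies theorem \cite{Br60} it is a disk.
\end{proof}

Orient the spaces $E_x^-$. This orients $W^u(x)$ and co-orients $\Ws(x)$. Let $u$ be an orbit from $x$ to $y$ with $\ind(x)=\ind(y)+1$. Set $n_u=1$ if the flow direction followed by the co-orientation of $\Ws(y)$ gives the orientation of $W^u(x)$, and $n_u=-1$ otherwise. This is the sign convention of \cite[\S1.1]{W14}. The Morse boundary operator is $\p x=\sum_un_u\,u(+\infty)$, where the sum runs over all such orbits from $x$. With local coefficients each $u$ acts in addition by transport along $\bar u$. The flow category $\Cc$ is defined as in section~\ref{sec:main}.

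\begin{theorem}\label{thm:abstract}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item[a)] Each $\What(x)$ is a closed disk of dimension $\ind(x)$. The maps $\ev$ are the characteristic maps of a CW structure on $\Aa$ with open cells $W^u(x)$.
\item[b)] Let $Y$ be an absolute neighborhood retract (ANR) with $\Aa\subset Y\subset X$ and $\varphi_sY\subset Y$ for all $s$. Then $\Aa$ is a strong deformation retract of $Y$.
\item[c)] The cellular and the Morse boundary operators coincide, for any local coefficients.
\item[d)] The classifying space $B\Cc$ is homeomorphic to $\Aa$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of a)]
By Lemma~\ref{le:compact} and Proposition~\ref{prop:chart}, the space $\What(x)$ is a compact topological manifold whose boundary consists of the trajectories with breaks. Its interior is mapped homeomorphically onto $W^u(x)\cong\R^{\ind(x)}$. By Lemma~\ref{le:disk} it is a disk. Since the index decreases at each break, $\ev$ maps the boundary into cells of lower dimension. The finitely many cells partition the Hausdorff space $\Aa$.
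\end{proof}

\begin{proof}[Proof of b)]
A finite CW complex is an ANR. We use two facts about a closed ANR subspace $\Aa$ of an ANR $Y$; see \cite[Ch.~IV]{Hu}. There is a retraction $r:U\to\Aa$ of a neighborhood $U$ that is homotopic in $Y$ to the inclusion of $U$. Moreover, the pair $(Y,\Aa)$ has the homotopy extension property.

By (H1) we have $\varphi_T(Y)\subset U$ for some $T$. Let $\iota:\Aa\to Y$ be the inclusion and set $\rho=r\varphi_T$. Then $\iota\rho\simeq\varphi_T|_Y\simeq\mathrm{id}_Y$ and $\rho\iota=\varphi_T|_\Aa\simeq\mathrm{id}_\Aa$. So $\iota$ is a homotopy equivalence. By the homotopy extension property, $\Aa$ is a strong deformation retract of $Y$.
\end{proof}

\begin{proof}[Proof of c)]
Let $\ind(x)=\ind(y)+1$. The points of $\ev^{-1}(y)\subset\p\What(x)$ are the closures $\bar u$ of the orbits from $x$ to $y$. The incidence number of the two cells is the sum of the local degrees of $\ev|_{\p\What(x)}$ at these points. With local coefficients each term is multiplied by the transport along the image of a path in $\What(x)$ from $\{x\}$ to $\bar u$. Truncating $u$ gives such a path, and its image is $\bar u$. So it suffices to show that the local degree at $\bar u$ is $n_u$.

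After the $C^1$ change of chart $z\mapsto z-\pi_-\alpha_\infty(z)$ at $y$, we may assume that $\Ws(y)$ is open in $E_y^+$. Use Proposition~\ref{prop:chart} at $K=\bar u$. Here $m=1$ and $\Kk=E_y^-$, and we may take $\Pi=(T,v)$ with $v=\pi_-q_1'$. On the boundary $\{T=\infty\}$ we have $\ev=\varphi_\tau\omega_\infty(v)$, which is an orientation preserving local homeomorphism to $W^u(y)$. The direction of increasing $T$ points outward. So the local degree is the sign of the chart $(T,v)$ on $W^u(x)$.

For finite $T$ the end point of $K'$ is $\varphi_{T+2\tau}q_0'$, where $q_0'$ lies in the hypersurface $\{S=S(q_0)\}$ of $\Wu(x)$. By (H5) the function $\zeta=\pi_-\varphi_\tau q_0'$ is a coordinate on this hypersurface near $q_0$. The flow preserves the orientation of $W^u(x)$, so the chart $(T,\zeta)$ has sign $n_u$ by the definition of $n_u$.

The two charts are related by $v=\pi_-\varphi_{T+\tau}q_0'$. Along $\Ws(y)$ the map $d\varphi_1$ preserves $E_y^+$. Hence at $\zeta=0$ and for a large integer $T$, the derivative $\p v/\p\zeta$ is the product of the maps $\pi_-d\varphi_1(\varphi_je_1)|_{E_y^-}$ for $0\le j<T$. Each factor is within $\eps$ of $L_-$, and $\eps\|L_-^{-1}\|<1$. So its determinant has the sign of $\det L_-$. This sign is positive, since $L_-$ is the square of $d\varphi_{1/2}(y)|_{E_y^-}$. Thus $(T,v)$ also has sign $n_u$.
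\end{proof}

\begin{proof}[Proof of d)]
Identify each $\What(x)$ with the unit disk, so that its points can be multiplied by scalars in $[0,1]$. Every point of $\p\What(x)$ is uniquely of the form $\beta\cup K$, where $\beta\in\Mbar(x,y)$, $y\ne x$, and $K$ is an interior point of $\What(y)$. Here $y$ is the last break.

The only endomorphisms in $\Cc$ are the identities. So $B\Cc$ is the quotient by the face relations of the finite disjoint union of the compact spaces
$$
 \Mbar(x_0,x_1)\times\dots\times\Mbar(x_{m-1},x_m)\times\Delta^m,\qquad x_{i-1}\ne x_i,\quad m\ge0 .
$$
Each point has a unique representative $(\beta_1,\dots,\beta_m;t_0,\dots,t_m)$ with all barycentric coordinates $t_i>0$. Define a map $\Gamma$ from the displayed space to $\What(x_0)$ by induction on $m$. If $t_0=1$, let $\Gamma$ be the center of the disk. Otherwise set
$$
 \Gamma(\beta_1,\dots,\beta_m;t)=(1-t_0)\cdot\Bigl(\beta_1\cup \Gamma\bigl(\beta_2,\dots,\beta_m;\tfrac{t_1}{1-t_0},\dots,\tfrac{t_m}{1-t_0}\bigr)\Bigr).
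$$
This map is continuous. If $t_i=0$ with $0<i<m$, its value is unchanged when we delete $t_i$ and replace $\beta_i,\beta_{i+1}$ by $\beta_i\cup\beta_{i+1}$. If $t_m=0$, we may delete $t_m$ and $\beta_m$. If $t_0=0$, deleting $t_0$ and $\beta_1$ does not change the end point. So $\ev\circ\Gamma$ descends to a continuous map $B\Cc\to\Aa$.

A point of $\Aa$ corresponds to an interior point of exactly one disk $\What(x_0)$. This is either the center, or it is uniquely of the form $(1-t_0)\cdot(\beta_1\cup K)$ with $0<t_0<1$ and $K$ interior to some $\What(x_1)$ of lower dimension. By induction on the dimension, the point has exactly one preimage with all $t_i>0$. So the map is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\subsection{Application to the heat flow}\label{sec:heat}

We use the following published facts, which also hold with abstract perturbations.
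\begin{enumerate}
\item[(F1)] The heat flow is a continuous semi-flow, of class $C^1$ for $s>0$, and its trajectories are smooth for $s>0$. At a critical point $d\varphi_s(x)=e^{-sA_x}$. See \cite[\S1]{W14} and \cite{W14a}.
\item[(F2)] Two solutions on $(-\infty,0]$ of bounded action that agree at $s=0$ are equal \cite[Thm.~17]{W13a}.
\item[(F3)] Along a trajectory $u$ that connects nondegenerate critical points, $\p_su$ decays exponentially with all derivatives as $|s|\to\infty$ \cite[\S1.2]{W13b}.
\item[(F4)] Surjectivity of the operators $\Dd_u$ is equivalent to (H5) \cite[\S1.1]{W14}; see also Remark~\ref{rem:equiv}.
\end{enumerate}
Embed $M$ isometrically in $\R^d$, with second fundamental form $\mathrm{II}$. Then \eqref{eq:heat} reads
\begin{equation}\label{eq:ambient}
 \p_su=\p_t^2u-\mathrm{II}(u)(\p_tu,\p_tu)+\nabla V_t(u).
\end{equation}
On a sublevel set the last two terms are bounded in $L^1\subset H^{-3/4}$. This remains true with an abstract perturbation, whose gradient is bounded by definition. For $s\le1$ the operator $e^{s\p_t^2}:H^{-3/4}\to H^{9/8}$ has norm $O(s^{-15/16})$. By Duhamel's formula, $\varphi_s(\Lambda^bM)$ is bounded in $H^{9/8}$ for $s>0$. Hence it is relatively compact in $\Lambda M$.

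\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
The critical points below any level form a compact set. So $\Crit^a$ is finite, and there is $b>a$ such that $[a,b]$ contains no critical value. Let $X=\{\Ss_V<b\}$ and $S=\Ss_V$.

The closure of $\varphi_1(X)$ is compact, and each of its points has the form $\varphi_{1/2}q$ with $S(q)\le b$. Since $b$ is regular, such a point lies in $X$. This proves (H1), and $\Aa=\Aa^a$. Condition (H2) is (F2). Condition (H3) follows from $\frac d{ds}S(u(s))=-\|\p_su\|_{L^2}^2$. Conditions (H4) and (H5) follow from (F1) and (F4). The set $Y=\Lambda^aM$ is a Hilbert manifold with boundary, hence an ANR \cite{Pa}. Theorem~\ref{thm:abstract} now gives both theorems for finite $a$.

For $a=\infty$ take the direct limit along regular values, using one fixed identification of each $\What(x)$ with a disk. Every compact subset of $\Lambda M$ lies in a sublevel set, so $\Aa^\infty\to\Lambda M$ is a weak homotopy equivalence. The ANR $\Lambda M$ has the homotopy type of a CW complex \cite{Pa}, so Whitehead's theorem applies. The statement about generic $V$ uses Theorem~\ref{thm:A}~a), which is proved next.
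\end{proof}

\section{Generic potentials are Morse-Smale}\label{sec:generic}

\subsubsection*{Outline}
Failure of transversality along $u$ produces a decaying solution $\eta$ of the adjoint equation
\begin{equation}\label{eq:adjoint}
 -\nabla_s\eta+A_{u(s)}\eta=0 .
\end{equation}
We need a potential whose gradient pairs nontrivially with $\eta$. The difficulty is that for fixed $t$ the curve $s\mapsto u(s,t)$ may retrace itself, so that contributions from different times could cancel. We examine the curve near its initial point $x(t)$. After a generic projection to $\R$, the passages at finite times contribute a smooth density. The end $s\to-\infty$ contributes on one side only, and its contribution is not flat. Hence the two cannot cancel.

\subsection{Asymptotics and zeros}

The first lemma is a version of the method of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{le:asymp}
Let $A$ be a self-adjoint operator on a Hilbert space, bounded below and with compact resolvent. Let $H_1$ be its form domain, with norm $\|\cdot\|_1$. Let $J$ be $[0,\infty)$ or $(-\infty,0]$. Suppose $v\in C^1(J,H_1)\cap C^0(J,\mathrm{dom}\,A)$ satisfies $v(0)\ne0$ and
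$$
 \|\dot v+Av\|\le Ce^{-\delta|s|}\|v\|_1
$$
for some $\delta>0$. If $J=(-\infty,0]$, assume also that $\|v\|$ is bounded. Then there are an eigenvalue $\lambda$ and a corresponding eigenvector $\phi\ne0$ such that $e^{\lambda s}v(s)\to\phi$ in $H_1$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
Replace $A$ by $A+c$ and $v$ by $e^{-cs}v$, so that $A\ge1$ and $\|v\|_1^2=\langle Av,v\rangle$. In the backward case $\|v\|$ now grows at most exponentially. Put $f=\dot v+Av$ and $\eps(s)=Ce^{-\delta|s|}$. Where $v\neq0$, set $e=v/\|v\|$ and $N=\langle Ae,e\rangle\ge1$. Then
\begin{gather*}
 \dot N=-2\|(A-N)e\|^2+2\bigl\langle(A-N)e,f/\|v\|\bigr\rangle\le\eps^2N,\\
 \Bigl|\tfrac d{ds}\log\|v\|+N\Bigr|\le\eps\sqrt N .
\end{gather*}
So $N\exp(-\int_0^s\eps^2)$ is nonincreasing. In the forward case $N$ is therefore bounded, and $\log\|v\|$ cannot tend to $-\infty$ in finite time. In the backward case the same conclusion follows from $\frac d{ds}\log\|v\|\le\eps^2/4$. Thus $v$ never vanishes, and $N$ has a limit $\lambda\in[1,\infty]$ at the end of $J$. The value $\infty$ is possible only in the backward case, where it would force superexponential growth. Hence $\lambda<\infty$.

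The function $\tilde v=e^{\lambda s}v$ satisfies $\log\|\tilde v\|=o(|s|)$. Consequently $\|\dot{\tilde v}+(A-\lambda)\tilde v\|=O(e^{-\delta|s|/2})$. Split $\tilde v$ according to the negative, zero and positive spectrum of $A-\lambda$, which is discrete. Since $\tilde v$ grows subexponentially, variation of constants shows that the negative and positive parts decay exponentially. The part in $\ker(A-\lambda)$ converges exponentially fast to some $\phi$. As $\tilde v$ does not decay exponentially, $\phi\ne0$. Finally $\|\tilde v\|_1^2=N\|\tilde v\|^2\to\|\phi\|_1^2$, so the convergence holds in $H_1$.
\end{proof}

From now on $u$ is a trajectory of \eqref{eq:heat} from $x$ to $y$, where $x\ne y$ are nondegenerate critical points. Using $M\subset\R^d$, we set
$$
 w(s,t)=u(s,t)-x(t)\in\R^d .
$$
The next lemma is a special case of known results on the zeros of parabolic equations \cite{Po,Ch}. We include a proof.

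\begin{lemma}\label{le:zeros}
The set $\{w=\p_tw=0\}$ is discrete in $\R\times S^1$. For almost every $t$ we have $\p_sw(s,t)\ne0$ whenever $w(s,t)=0$.
\end{lemma}

\begin{proof}
Regard $w$ as a map on $\R^2$. Subtracting the equations \eqref{eq:ambient} for $u$ and $x$ gives
\begin{equation}\label{eq:w}
 \p_sw-\p_t^2w=B_0w+B_1\p_tw
\end{equation}
with smooth bounded matrices $B_0,B_1$. Translate a given point to the origin.

We first show that $w$ does not vanish to infinite order there. Put $v(\tau,z)=w(-e^{-\tau},e^{-\tau/2}z)$ for $\tau\ge0$. Let $A=-\p_z^2+\frac z2\p_z$ be the Hermite operator on $L^2(\R,e^{-z^2/4}dz)$. Then
$$
 \p_\tau v+Av=e^{-\tau}B_0v+e^{-\tau/2}B_1\p_zv .
$$
Moreover $v(0)\ne0$, because every loop $u(s)$ has smaller action than $x$. By Lemma~\ref{le:asymp} the norm $\|v(\tau)\|$ decays at most exponentially. Suppose the bounded function $w$ vanished to infinite order. Then $|w|\le C_m(|s|+t^2)^m$ for all $m$, and so $\|v(\tau)\|=O(e^{-m\tau})$ for all $m$. This is a contradiction.

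Give $s$ weight two and $t$ weight one. Let $P\ne0$ be the part of lowest weight, say $m$, of the Taylor series of $w$. By \eqref{eq:w} we have $\p_sP=\p_t^2P$. Hence $P$ is determined by $P(0,t)=ct^m$. So $c\ne0$, and $P(s,\cdot)$ has leading coefficient $c$ for every $s$. Euler's identity becomes
$$
 2s\,\p_t^2P+t\,\p_tP=mP .
$$
For $s\ne0$ this is a second order linear ODE with the nonzero solution $P(s,\cdot)$. So $P$ and $\p_tP$ have no common zero with $s\neq0$. For $s=0$ and $t\ne0$ we have $P\ne0$. As $\eps\to0$, the functions $\eps^{-m}w(\eps^2s,\eps t)$ and their $t$-derivatives converge to $P$ and $\p_tP$, uniformly on $\{s^2+t^4=1\}$. Thus $(w,\p_tw)\ne0$ on a punctured neighborhood of the origin. This proves the first assertion.

Apart from countably many points, the zeros of $w$ therefore lie on the one dimensional manifolds $\{w^i=0,\ \p_tw^i\ne0\}$, where $1\le i\le d$. The critical points of the function $t$ on the $i$-th manifold are the points where $\p_sw^i=0$. Sard's theorem gives the second assertion.
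\end{proof}

\subsection{Potentials detect adjoint solutions}

\begin{proposition}\label{prop:detect}
Let $\eta\not\equiv0$ be a smooth solution of \eqref{eq:adjoint} that decays exponentially as $|s|\to\infty$, uniformly in $t$. Let $Z$ be a finite set of critical points and $I\subset S^1$ a nonempty open arc. Then there is a potential $\hat V$ supported in $I\times M$ such that $\nabla\hat V$ vanishes near the graph of each $z\in Z$ and
$$
 \int_\R\int_{S^1}\bigl\langle\eta,\nabla\hat V_t(u)\bigr\rangle\,dt\,ds\ne0 .
$$
\end{proposition}

\begin{proof}
We may assume $y\in Z$.

\medskip\noindent{\sc Step 1. (Leading terms)}
Identify $u(s)^*TM$ with $x^*TM$ by parallel transport in $s$ from $-\infty$. Then $\nabla_s$ becomes $\p_s$. By (F3), on any half line $(-\infty,s_1]$ the difference $A_{u(s)}-A_x$ is a first order operator with coefficients $O(e^{\delta s})$. Choose $s_1$ with $\eta(s_1)\ne0$. Apply the forward case of Lemma~\ref{le:asymp} to $s\mapsto\eta(s_1-s)$. Apply the backward case to $\p_su$, which solves $\Dd_u\p_su=0$. Integrating the resulting asymptotics of $\p_su$ from $-\infty$ gives those of $w$. We obtain numbers $\mu,\nu$ and nonzero eigenfunctions $\phi,\psi$ of $A_x$ such that
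\begin{equation}\label{eq:leading}
 e^{-\mu s}w(s,t)\to\phi(t),\qquad e^{-\nu s}\eta(s,t)\to\psi(t)\qquad\text{as }s\to-\infty,
\end{equation}
in $\R^d$ and uniformly in $t$. Both $\mu$ and $\nu$ are positive, because $\p_su$ and $\eta$ decay.

\medskip\noindent{\sc Step 2. (A generic projection)}
The functions $\phi$, $\psi$, and $z-x$ for $z\in Z\setminus\{x\}$ are nonzero solutions of linear second order ODEs on $S^1$. So they have finitely many zeros. Pick $t_0\in I$ which is none of these zeros and for which the second assertion of Lemma~\ref{le:zeros} holds. For $\ell\in\R^d$ put
$$
 f(s)=\ell\cdot w(s,t_0),\qquad g(s)=\ell\cdot\eta(s,t_0).
$$
We claim that $0$ is a regular value of $f$ for almost every $\ell$. The zeros of $w(\cdot,t_0)$ are isolated, hence countable, and $\p_sw\neq0$ at each of them. So for almost every $\ell$ we have $f'\ne0$ at all these zeros. Where $w(s,t_0)\neq0$, the map $(s,\ell)\mapsto\ell\cdot w(s,t_0)$ is a submersion, and parametric transversality proves the claim.

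Fix such an $\ell$ that is orthogonal to none of the vectors $\phi(t_0)$, $\psi(t_0)$, and $z(t_0)-x(t_0)$ for $z\in Z\setminus\{x\}$. Changing the sign of $\ell$ if necessary, we have $\ell\cdot\phi(t_0)>0$. By \eqref{eq:leading} there are $s_0$ and $c,C>0$ such that
\begin{equation}\label{eq:end}
 0<f(s)\le Ce^{\mu s},\qquad |g(s)|\ge ce^{\nu s}\qquad\text{for }s\le s_0 .
\end{equation}
In particular, $g$ has constant sign on $(-\infty,s_0]$.

\medskip\noindent{\sc Step 3. (A measure that does not vanish)}
Let $\mathfrak m=f_*(g\,ds)$, a finite signed measure on $\R$. We claim that it does not vanish on $(-r_0,r_0)\setminus\{0\}$, for any $r_0>0$.

Suppose it does. Write $\mathfrak m=\mathfrak m_0+\mathfrak m_1$, where $\mathfrak m_0$ comes from $(-\infty,s_0]$ and $\mathfrak m_1$ from $(s_0,\infty)$. We have $f(s_0)\ne0$ and $f(+\infty)=\ell\cdot(y(t_0)-x(t_0))\ne0$. So $f$ has finitely many zeros in $[s_0,\infty)$. It is a local diffeomorphism near each of them and is bounded away from zero elsewhere on this half line. Hence $\mathfrak m_1$ has a smooth density $\varrho$ near $0$.

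By \eqref{eq:end} the measure $\mathfrak m_0$ has no mass to the left of $0$. So $\varrho$ vanishes immediately to the left of $0$, and therefore to infinite order at $0$. It follows that
$$
 |\mathfrak m_0((0,r))|=|\mathfrak m_1((0,r))|=O(r^j)\qquad\text{as }r\searrow0,\ \text{for every }j .
$$
On the other hand, \eqref{eq:end} shows that for small $r>0$
$$
 |\mathfrak m_0((0,r))|\ge\int_{-\infty}^{\mu^{-1}\log(r/C)}ce^{\nu s}\,ds=\frac c\nu\Bigl(\frac rC\Bigr)^{\nu/\mu}.
$$
This contradiction proves the claim.

\medskip\noindent{\sc Step 4. (The potential)}
Choose $r_0>0$ with $|\ell\cdot(z(t_0)-x(t_0))|>r_0$ for all $z\in Z\setminus\{x\}$. By Step~3 there is a smooth function $H$ on $\R$ such that $H'$ has compact support in $(-r_0,r_0)\setminus\{0\}$ and $\int H'\,d\mathfrak m\ne0$. The continuous function
$$
 \Theta(t)=\int_\R H'\bigl(\ell\cdot w(s,t)\bigr)\,\ell\cdot\eta(s,t)\,ds
$$
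thus satisfies $\Theta(t_0)\neq0$. Let $\chi\ge0$ be a nonzero bump function supported in a small neighborhood of $t_0$, and set
$$
 \hat V_t(q)=\chi(t)\,H\bigl(\ell\cdot(q-x(t))\bigr),\qquad q\in M .
$$
Then $\nabla\hat V$ vanishes near the graphs of the loops in $Z$. The integral in the proposition equals $\int\chi\Theta\,dt\ne0$.
\end{proof}

\begin{lemma}\label{le:adjoint}
Suppose $u(-n)\in\Wu(x)$ and $u(0)\in\Ws(y)$ for an integer $n>0$. Let $\eta_0\ne0$ be a covector at $u(0)$ that annihilates $T\Ws(y)$ and $d\varphi_n(T\Wu(x))$. Then $\eta_0=\langle\eta(0),\cdot\rangle_{L^2}$ for a solution $\eta$ of \eqref{eq:adjoint} as in Proposition~\ref{prop:detect}.
\end{lemma}

\begin{proof}
Define covectors $\eta_j$ at $u(j)$, for $j\in\Z$, by the relation $\eta_j=\eta_{j+1}\circ d\varphi_1(u(j))$. For $j<0$ this is a definition of $\eta_j$. For $j\ge0$ it determines $\eta_{j+1}$ uniquely among the covectors that annihilate $T\Ws(y)$, since $d\varphi_1$ induces isomorphisms of the normal spaces.

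As $j\to+\infty$ these isomorphisms converge to the expansion $L_-$ at $y$. So $\|\eta_j\|$ decays exponentially. For $j\le-n$ the covector $\eta_j$ annihilates $T\Wu(x)$. As $j\to-\infty$ the maps induced by $d\varphi_1$ on the quotients by these tangent spaces converge to the contraction $L_+$ at $x$. So $\|\eta_j\|$ decays exponentially at this end too.

For $s<j$ the covector $\eta_j\circ d\varphi_{j-s}(u(s))$ does not depend on $j$. It is the $L^2$ pairing with $\eta(s)$, where $\eta$ solves \eqref{eq:adjoint} with terminal value $\eta_j\in W^{-1,2}$. This equation is parabolic in the direction of decreasing $s$, and by (F3) its coefficients are bounded with all derivatives. Hence $\eta$ is smooth, and $\|\eta(s)\|_{C^0}\le C\|\eta_j\|$ for $j-2\le s\le j-1$.
\end{proof}

\begin{remark}\label{rem:equiv}
The cokernel of $\Dd_u$ consists of the exponentially decaying solutions of \eqref{eq:adjoint}; see \cite{W13a,W13b}. The $L^2$ pairing of such a solution with a solution of $\Dd_u\xi=0$ is constant in $s$. So it annihilates both tangent spaces in Lemma~\ref{le:adjoint}. Transversality therefore forces it to vanish for $s\ge0$, and hence for all $s$. Together with the lemma this recovers (F4) for potentials.
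\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}

The nonlinearity in \eqref{eq:ambient} is a $C^j$ map from $(V,u)\in C^{j+2}\times W^{1,2}$ to $H^{-3/4}$. By the theorem on differentiable dependence for semilinear parabolic equations \cite[Thm.~3.4.4, Cor.~3.4.5]{He}, the map $(V,\gamma)\mapsto\varphi_s^V\gamma$ is $C^j$ on these spaces, for every $j$ and $s>0$.

\medskip\noindent{\sc Step 1. (Persistence)}
Let $x$ be a nondegenerate critical point for a potential $V_0$. Choose a small box $Q_x$ at $x$. For $V$ near $V_0$ the map $\Psi$ of Lemma~\ref{le:local}~a), formed with $\varphi^V_1-L$ in place of $h_1$, is still a contraction of the space of sequences in $Q_x$. So $Q_x$ contains exactly one critical point $x_V$, and it is nondegenerate. Its local manifolds are the images of maps $\alpha_\infty^V$ and $\omega_\infty^V$. The corresponding half orbits depend smoothly on $(V,\xi)$ in the supremum norm, since $\Psi$ is smooth on convergent sequences.

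This gives the first assertion of b). Indeed, each $x\in\Crit^a$ remains critical for $V+\hat V$ with the same Jacobi operator. Suppose $\hat V_\nu\to0$ in $\Pp^a$, and let $x_\nu$ be critical points for $V+\hat V_\nu$ of action at most $a+o(1)$. Then $\|\dot x_\nu\|_{L^2}$ and $\|\nabla_t\dot x_\nu\|_{L^\infty}$ are bounded. So a subsequence converges to some $x\in\Crit^a$, and uniqueness in $Q_x$ gives $x_\nu=x$ eventually. Thus for small $\hat V$ there are no new critical points below level $a$, and a fixed neighborhood of $a$ contains no critical values.

From now on let $\Pp=C^\infty(S^1\times M)$ in case a) and $\Pp=V+\Oo^a$ in case b). The letter $V$ will denote a variable element of $\Pp$. In case b) we consider only critical points in $\Crit^a$.

\medskip\noindent{\sc Step 2. (A finite dimensional equation)}
Fix $V_0\in\Pp$ and nondegenerate critical points $x\ne y$ with disjoint boxes. Let $\Oo\subset\Pp$ be a neighborhood of $V_0$ on which Step~1 applies to both. On $\mathring Q_y$ put $\beta_V(z)=z-\alpha^V_\infty(z)\in E_y^-$. This map vanishes exactly on $\Ws(y_V)$, and its derivative restricts to the identity on $E_y^-$. For an integer $n>0$ define
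$$
 \Phi_n(V,\zeta)=\beta_V\bigl(\varphi_n^V\omega^V_\infty(\zeta)\bigr)\in E_y^-
$$
on the open subset of $\Oo\times E_x^-$ where this makes sense. Every trajectory from $x_V$ to $y_V$ gives a zero of some $\Phi_n(V,\cdot)$. Transversality holds along the trajectory exactly if $d_\zeta\Phi_n$ is onto at that zero.

\medskip\noindent{\sc Step 3. (The total derivative is onto)}
Let $(V,\zeta)$ be a zero of $\Phi_n$, and let $u$ be the trajectory with $u(-n)=\omega^V_\infty(\zeta)$. Suppose a functional $\theta\ne0$ on $E_y^-$ annihilates the image of the total derivative $d\Phi_n(V,\zeta)$. Then $\eta_0=\theta\circ d\beta_V(u(0))$ satisfies the hypotheses of Lemma~\ref{le:adjoint}. Let $\eta$ be the resulting solution of \eqref{eq:adjoint}. Take $\hat V$ from Proposition~\ref{prop:detect}, with $Z=\Crit^a$ in case b). In both cases $\hat V$ is tangent to $\Pp$.

Put $V_\eps=V+\eps\hat V$. Let $u_\eps^-$ be the trajectory for $V_\eps$ on $(-\infty,0]$ that emanates from $x_{V_\eps}$ and has $u_\eps^-(-n)=\omega_\infty^{V_\eps}(\zeta)$. Let $u_\eps^+$ be the trajectory on $[0,\infty)$ that starts at $\alpha_\infty^{V_\eps}(u^-_\eps(0))$. In the chart at $y$ we have
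$$
 \Phi_n(V_\eps,\zeta)=u_\eps^-(0)-u_\eps^+(0)\in E_y^- .
$$
By Step~1 the derivatives $\hat u^\pm=\p_\eps u^\pm_\eps|_{\eps=0}$ are bounded in $W^{1,2}$, uniformly in $s$. They solve $\Dd_u\hat u^\pm=\nabla\hat V_t(u)$. Hence
$$
 \tfrac d{ds}\langle\eta,\hat u^\pm\rangle_{L^2}=\langle\eta,\nabla\hat V_t(u)\rangle_{L^2}.
$$
Integrate over the two half lines. Since $\eta$ decays and $\eta_0=\theta$ on $E_y^-$, we get
$$
 0=\theta\bigl(d_V\Phi_n\,\hat V\bigr)=\bigl\langle\eta(0),\hat u^-(0)-\hat u^+(0)\bigr\rangle_{L^2}
 =\int_\R\langle\eta,\nabla\hat V_t(u)\rangle_{L^2}\,ds .
$$
This contradicts the choice of $\hat V$. So $d\Phi_n$ is onto at every zero.

\medskip\noindent{\sc Step 4. (Sard and Baire)}
At a given zero choose a finite dimensional space $F$ of variations such that $d\Phi_n$ is onto on $F\times E_x^-$. This remains true on a neighborhood of $\Oo'\times B$, where $\Oo'\subset\Oo$ is open, $B$ is a compact ball, and $\Oo'\times B$ is a neighborhood of the given zero.

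Call $V\in\Oo'$ exceptional if $\Phi_n(V,\cdot)$ has a zero in $B$ at which $d_\zeta\Phi_n$ is not onto. The exceptional set is closed in $\Oo'$. By parametric transversality it meets each affine space $V+F$ in a set of measure zero. So it is nowhere dense. Since $\Pp$ is separable and metrizable, countably many sets $\Oo'\times B$ cover the zeros of $\Phi_n$. Likewise, countably many sets $\Oo\times\mathring Q_x\times\mathring Q_y$ cover all triples consisting of a potential and two distinct nondegenerate critical points.

Hence for $V$ in a residual subset of $\Pp$, transversality holds along all trajectories between nondegenerate critical points. By (F4) this proves b). For a) intersect with the set of potentials whose action is Morse, which is residual by \cite{W02}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:Morse}]
Write $\Ss=\Ss_V$ and $\Ss'=\Ss_{V+\hat V}$. By Step~1 there is $\eps>0$ such that, for small $\hat V$, neither functional has a critical value in $[a-2\eps,a+2\eps]$. If also $\|\hat V\|_\infty\le\eps$, then
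$$
 \{\Ss'\le a-\eps\}\subset\{\Ss\le a\}\subset\{\Ss'\le a+\eps\}\subset\{\Ss\le a+2\eps\}.
$$
By (H1), the heat flow of $\Ss'$ moves the third set into the first in finite time, and that of $\Ss$ moves the fourth into the second. So the composition of any two consecutive inclusions is a homotopy equivalence. Hence so is the first inclusion. Now apply Theorem~\ref{thm:B} to $\Ss'$ at level $a-\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo and P.~Majer. Stable foliations and CW-structure induced by a Morse-Smale gradient-like flow. arXiv:2003.07134.

\bibitem{AN} S.~Agmon and L.~Nirenberg. Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. {\em Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{Br60} M.~Brown. A proof of the generalized Schoenflies theorem. {\em Bull. Amer. Math. Soc.}, 66:74--76, 1960.

\bibitem{Br61} M.~Brown. The monotone union of open $n$-cells is an open $n$-cell. {\em Proc. Amer. Math. Soc.}, 12:812--814, 1961.

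\bibitem{Br62} M.~Brown. Locally flat imbeddings of topological manifolds. {\em Ann. of Math.}, 75:331--341, 1962.

\bibitem{BJR} P.~Brunovsk\'y, R.~Joly, and G.~Raugel. Generic transversality of heteroclinic and homoclinic orbits for scalar parabolic equations. arXiv:1906.07667.

\bibitem{BP} P.~Brunovsk\'y and P.~Pol\'a\v{c}ik. The Morse-Smale structure of a generic reaction-diffusion equation in higher space dimension. {\em J. Differential Equations}, 135:129--181, 1997.

\bibitem{CL} M.~E. Calle and F.~Liu. On the classifying space of a Morse flow category. arXiv:2603.23695.

\bibitem{Ch} X.-Y. Chen. A strong unique continuation theorem for parabolic equations. {\em Math. Ann.}, 311:603--630, 1998.

\bibitem{CJS} R.~L. Cohen, J.~D.~S. Jones, and G.~B. Segal. Morse theory and classifying spaces. Preprint, 1995.

\bibitem{FR} B.~Fiedler and C.~Rocha. Sturm 3-ball global attractors 1: Thom-Smale complexes and meanders. arXiv:1611.02003.

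\bibitem{Fo} C.~Fourel. Morse flow categories as exit path categories. arXiv:2605.27112.

\bibitem{Fr} M.~H. Freedman. The topology of four-dimensional manifolds. {\em J. Differential Geom.}, 17:357--453, 1982.

\bibitem{He} D.~Henry. {\em Geometric theory of semilinear parabolic equations}. Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{Hu} S.-T. Hu. {\em Theory of retracts}. Wayne State University Press, 1965.

\bibitem{JR} R.~Joly and G.~Raugel. Generic Morse-Smale property for the parabolic equation on the circle. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1397--1440, 2010.

\bibitem{La} F.~Latour. Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham. {\em Publ. Math. IH\'ES}, 80:135--194, 1994.

\bibitem{MT} J.~Morgan and G.~Tian. {\em Ricci flow and the Poincar\'e conjecture}. Clay Mathematics Monographs 3. AMS, 2007.

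\bibitem{Ne} M.~H.~A. Newman. The engulfing theorem for topological manifolds. {\em Ann. of Math.}, 84:555--571, 1966.

\bibitem{Pa} R.~S. Palais. Homotopy theory of infinite dimensional manifolds. {\em Topology}, 5:1--16, 1966.

\bibitem{Po} C.-C. Poon. Unique continuation for parabolic equations. {\em Comm. Partial Differential Equations}, 21:521--539, 1996.

\bibitem{Q10} L.~Qin. On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds. {\em J. Topol. Anal.}, 2:469--526, 2010.

\bibitem{Q11} L.~Qin. On the associativity of gluing. arXiv:1107.5527.

\bibitem{SW} D.~Salamon and J.~Weber. Floer homology and the heat flow. {\em Geom. Funct. Anal.}, 16:1050--1138, 2006.

\bibitem{Sh} L.~P. Shilnikov. On a Poincar\'e-Birkhoff problem. {\em Math. USSR-Sb.}, 3:353--371, 1967.

\bibitem{W02} J.~Weber. Perturbed closed geodesics are periodic orbits: index and transversality. {\em Math. Z.}, 241:45--82, 2002.

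\bibitem{W13a} J.~Weber. Morse homology for the heat flow -- Linear theory. {\em Math. Nachr.}, 286:88--104, 2013.

\bibitem{W13b} J.~Weber. Morse homology for the heat flow. {\em Math. Z.}, 275:1--54, 2013. arXiv:1003.4350.

\bibitem{W14a} J.~Weber. A backward $\lambda$-lemma for the forward heat flow. {\em Math. Ann.}, 359:929--967, 2014.

\bibitem{W14} J.~Weber. Stable foliations and semi-flow Morse homology. arXiv:1408.3842.

\bibitem{Weh} K.~Wehrheim. Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing. arXiv:1205.0713.

\end{thebibliography}

\end{document}
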